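\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theoremAlph}{Theorem}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title{Circle bundles over connected sums and linear actions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

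\begin{abstract}
Galaz-Garc\'ia and Reiser proved that the total space of a principal circle bundle over $B_1\# B_2$ is the connected sum of the total space over $B_1$ and a twisted suspension of $B_2$, as long as the fiber over $B_1$ is null-homotopic. We give a short, direct proof. Near a well-chosen $2$-sphere in $B_1$, the bundle is an open subset of a sphere with a linear circle action, and both the splitting and the twist can be read off from this action. No classification of framed circles is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

A free circle action on a closed manifold is the same thing as a principal circle bundle. One way to find manifolds with such actions is therefore to assemble a base from simple pieces and to identify the resulting total space. Connected sum formulas make this possible, and they lie behind many recent existence and classification results (see e.g.\ \cite{Du26,GR25,JS24,Re26,Xu24}). This article gives an elementary proof of the formula of Galaz-Garc\'ia and Reiser \cite[Theorem A]{GR25}.

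The formula involves the \emph{twisted suspensions} $\Sigma_eM$ and $\widetilde{\Sigma}_eM$ of a manifold $M$ with a class $e\in H^2(M;\Z)$. They are the two results of surgery on a fiber of the circle bundle over $M$ with Euler class $e$; we recall the details in Section~\ref{S:SUSP}. We call a cohomology class \emph{primitive} if it is non-zero and not divisible by any integer $d\geq2$. We write $\widetilde{B}$ for the universal cover of $B$ and $\cong$ for diffeomorphism.

\begin{theoremAlph}[Galaz-Garc\'ia--Reiser]\label{T:MAIN}
Suppose that $n\geq5$ and that $B_1$ and $B_2$ are closed, oriented $n$-manifolds. Let $P_i\to B_i$ be principal $S^1$-bundles with Euler classes $e_i$, and let $P\to B_1\#B_2$ be the principal $S^1$-bundle whose Euler class restricts to $e_1$ and $e_2$. The fiber of $P_1$ is null-homotopic in $P_1$ exactly when $e_1$ pulls back to a primitive class on $\widetilde{B}_1$, and in that case
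\[
P\cong\begin{cases}
P_1\#\Sigma_{e_2}B_2, & \text{if }\widetilde{B}_1\text{ is non-spin},\\
P_1\#\widetilde{\Sigma}_{e_2}B_2, & \text{if }\widetilde{B}_1\text{ is spin}.
\end{cases}
\]
\end{theoremAlph}

For $B_1$ simply-connected and $e_2=0$, the formula is due to Duan \cite[Theorem B]{Du26}, who also allows $n=4$. For $e_2=0$, Huang and Theriault \cite[Lemma 3.1]{HT23} obtained a splitting that also covers $S^3$- and $S^7$-bundles, and Chenery and Theriault \cite{CT26} proved a homotopy-theoretic version under further hypotheses. These two results leave the twist undetermined.

Deciding which suspension occurs is the main point of Theorem~\ref{T:MAIN}. Both \cite{Du26} and \cite{GR25} do so by classifying framed circles up to isotopy and then quoting a theorem of Goldstein and Lininger \cite[Theorem 8]{GL71} for the class of the fiber. In \cite[Section 3]{GR25} this involves a study of how framings change along embedded tori, followed by a reduction to the universal cover.

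Our proof uses neither the classification nor the theorem of Goldstein and Lininger. Put $k=0$ if $\widetilde{B}_1$ is spin and $k=1$ otherwise. We choose one embedded $2$-sphere in $B_1$, on which $e_1$ takes the value $1$ and $w_2$ the value $k$. Over a tubular neighborhood of it, $P_1$ is equivariantly diffeomorphic to an open subset of the sphere $S^{n+1}\subseteq\C^3\times\R^{n-4}$ with the linear action of weights $(1,1,k)$. In this sphere the complement of a neighborhood of a fiber is visibly $S^{n-1}\times D^2$, attached by the loop $\mathrm{diag}(\lambda,\lambda^k,1,\dots,1)$. This loop is null-homotopic precisely when $k=1$, which accounts for the two cases.

The same argument recovers \cite[Theorem B (1)]{GR25}. Here $S^2\ttimes S^{n-1}$ is the non-trivial linear $S^{n-1}$-bundle over $S^2$.

\begin{corollaryAlph}\label{C:SUSP}
Let $P\to B$ be a principal $S^1$-bundle with Euler class $e$ and null-homotopic fiber, where $B$ is closed, oriented and of dimension $n\geq5$. If $\widetilde{B}$ is non-spin, then
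\[
\Sigma_eB\cong P\#(S^2\times S^{n-1})\quad\text{and}\quad\widetilde{\Sigma}_eB\cong P\#(S^2\ttimes S^{n-1}).
\]
If $\widetilde{B}$ is spin, the two right-hand sides are interchanged.
\end{corollaryAlph}

Several ingredients come from earlier work. Enclosing the fiber in a disc and writing $P_1=P_1\#S^{n+1}$ is the strategy of \cite{Du26}, also followed in \cite{GR25,HT23}. Our two models are open parts of the bundles with total space $S^3\times S^{n-2}$ in \cite[Example 1.5]{Du26}. Computing the framing of an orbit of a linear action is a familiar device (see e.g.\ \cite[Section 4.1]{KL23}). What we add is the observation that one of the two models occurs inside every bundle with null-homotopic fiber (Lemma~\ref{L:MODEL}), and that this alone proves the theorem. We know \cite{GL71} only through the accounts in \cite{Du26,GR25}, and claim no priority over it in the simply-connected case.

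The article has three further sections. Section~\ref{S:PRELIM} lists the standard results we use and finds the $2$-sphere. Section~\ref{S:MODEL} describes the linear models and embeds them. In Section~\ref{S:SUSP} we define the twisted suspensions and deduce Theorem~\ref{T:MAIN} and Corollary~\ref{C:SUSP}.

\section{Preliminaries}\label{S:PRELIM}

Throughout, manifolds are smooth and connected, and $n\geq5$. We write $D^m$ for the closed unit disc and $A^\circ$ for the interior of $A$, and we regard $S^1$ as the unit circle in $\C$. The total space of a principal $S^1$-bundle over an oriented manifold is oriented by the base followed by the fiber.

\subsection{Standard results from differential topology}
We use the following textbook facts, together with the existence of tubular neighborhoods and the fact that isotopic gluing maps yield diffeomorphic manifolds \cite[Sections 4.5 and 8.2]{Hi76}.

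\begin{enumerate}
\item[(F1)] \emph{Whitney's theorem} \cite[Section 2.2]{Hi76}. Every map from $S^2$ to a manifold of dimension at least $5$ is homotopic to an embedding.
\item[(F2)] \emph{The disc theorem} \cite[Section 8.3]{Hi76}. Two embeddings of $D^m$ into a closed, oriented $m$-manifold that both preserve, or both reverse, the orientation differ by a diffeomorphism isotopic to the identity.
\item[(F3)] For $r\geq3$, the group $\pi_1(\SO(r))=\Z/2$ is generated by a full rotation in a coordinate plane, and pointwise multiplication of loops induces its addition. There are exactly two real vector bundles of rank $r$ over $S^2$, and $w_2$ distinguishes them \cite{St51}.
\item[(F4)] Principal $S^1$-bundles over a manifold $B$ are classified by their Euler class. Up to sign, the connecting map $\pi_2(B)\to\pi_1(S^1)=\Z$ of such a bundle is evaluation of this class \cite{St51}.
\end{enumerate}

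\subsection{Basic facts on principal circle bundles}\label{SS:TUBES}
Let $P\to B$ be a principal $S^1$-bundle with Euler class $e$ over a closed, oriented $n$-manifold. A \emph{tube} in $P$ is an equivariant embedding $\varphi\colon D^n\times S^1\to P$, that is, a trivialization of $P$ over an embedded disc $D^n\to B$. It is \emph{positive} or \emph{negative} according to whether this disc preserves or reverses the orientation. We set
\[
P_\varphi=P\setminus\varphi(D^n\times S^1)^\circ .
\]

Two tubes of the same sign differ by an orientation-preserving diffeomorphism of $P$. Indeed, the diffeomorphism of $B$ given by (F2) preserves $e$, so it lifts to $P$. Two tubes over the same disc differ by a map $D^n\to S^1$, which extends over $B$ and thus defines a bundle automorphism.

In the situation of Theorem~\ref{T:MAIN}, it follows that for \emph{any} negative tube $\varphi_1$ in $P_1$ and \emph{any} positive tube $\varphi_2$ in $P_2$ we have
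\begin{equation}\label{EQ:SUM}
P\cong (P_1)_{\varphi_1}\cup(P_2)_{\varphi_2},\quad\text{where }\varphi_1(x,\lambda)\sim\varphi_2(x,\lambda)\text{ for }(x,\lambda)\in S^{n-1}\times S^1.
\end{equation}
To see this, we may take the tubes to lie over the discs used to form $B_1\#B_2$. The right-hand side is then a principal $S^1$-bundle over $B_1\#B_2$ with Euler class $(e_1,e_2)\in H^2(B_1;\Z)\oplus H^2(B_2;\Z)=H^2(B_1\#B_2;\Z)$, and (F4) applies.

We now find the $2$-sphere. Define $k(B)=0$ if $\widetilde{B}$ is spin and $k(B)=1$ otherwise.

\begin{lemma}\label{L:SPHERE}
The fiber of $P\to B$ is null-homotopic in $P$ if and only if $e$ pulls back to a primitive class on $\widetilde{B}$. In this case there is an embedding $f\colon S^2\to B$ with
\[
\langle f^*e,[S^2]\rangle=1\quad\text{and}\quad\langle f^*w_2(B),[S^2]\rangle\equiv k(B)\pmod 2 .
\]
\end{lemma}

\begin{proof}
Evaluating $e$ and $w_2(B)$ gives homomorphisms $\varepsilon\colon\pi_2(B)\to\Z$ and $\omega\colon\pi_2(B)\to\Z/2$. By the Hurewicz and universal coefficient theorems, $H^2(\widetilde{B};A)=\mathrm{Hom}(\pi_2(B),A)$ for every abelian group $A$. Under this identification, $\varepsilon$ is the pull-back of $e$ and $\omega$ is $w_2(\widetilde{B})$. A homomorphism with image $d\Z$ is divisible by $d$, so $\varepsilon$ is primitive exactly when it is onto. By (F4) and the homotopy sequence of $P\to B$, this holds exactly when the fiber is null-homotopic.

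Now choose $a\in\pi_2(B)$ with $\varepsilon(a)=1$. If $k(B)=0$, then $\omega=0$, so $\omega(a)=k(B)$. If $k(B)=1$ but $\omega(a)=0$, choose $b$ with $\omega(b)=1$ and replace $a$ by $b+(1-\varepsilon(b))a$, on which both $\varepsilon$ and $\omega$ take the value $1$. Finally, represent $a$ by an embedding using (F1).
\end{proof}

\section{Linear models}\label{S:MODEL}

Fix $k\in\{0,1\}$. Write points of $\R^n=\C\times\C\times\R^{n-4}$ as $x=(x_1,x_2,x_3)$, and define a homomorphism $\beta\colon S^1\to\SO(n)$ by
\[
\beta_\lambda(x_1,x_2,x_3)=(\lambda x_1,\lambda^kx_2,x_3).
\]
By (F3),
\begin{equation}\label{EQ:CLASS}
[\beta]=1+k\in\pi_1(\SO(n))=\Z/2 .
\end{equation}
Let $S^1$ act on the unit sphere $S^{n+1}\subseteq\C\times\R^n$ by $\lambda\cdot(z,x)=(\lambda z,\beta_\lambda x)$. We consider three subsets $T\subseteq D\subseteq U$ of this sphere.

\subsection*{The tube $T$}
Let $T=\{(z,x)\in S^{n+1}: |x|\leq|z|\}$. The maps
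\begin{align*}
\tau&\colon D^n\times S^1\to T, & \tau(x,\lambda)&=\frac{(\lambda,\beta_\lambda x)}{\sqrt{1+|x|^2}},\\
\sigma&\colon S^{n-1}\times D^2\to S^{n+1}\setminus T^\circ, & \sigma(y,w)&=\frac{(w,y)}{\sqrt{1+|w|^2}}
\end{align*}
are diffeomorphisms, and $\tau$ is equivariant. On the common boundary they satisfy
\begin{equation}\label{EQ:GLUE}
\tau(x,\lambda)=\sigma(\beta_\lambda x,\lambda)\quad\text{for }(x,\lambda)\in S^{n-1}\times S^1 .
\end{equation}

\subsection*{The open set $U$}
Let $U=\{(z,x)\in S^{n+1}:(z,x_1)\neq(0,0)\}$. Dividing all coordinates by $|(z,x_1)|$ identifies $U$ with $S^3\times\C\times\R^{n-4}$, and the action becomes
\[
\lambda\cdot(u,v,t)=(\lambda u,\lambda^kv,t).
\]
This action is free, and its quotient $E=U/S^1$ is a vector bundle of rank $n-2$ over $S^3/S^1=S^2$. It is the sum of a trivial bundle and a complex line bundle of degree $\pm k$, so its second Stiefel--Whitney class takes the value $k$ on $[S^2]$. Over the zero section, the principal bundle $U\to E$ is the Hopf bundle. We identify $S^3/S^1$ with $S^2$ in such a way that its Euler number is $+1$.

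\subsection*{The disc $D$}
Since $z\neq0$ on $T$, the compact set $T$ lies in the open subset
\[
\bigl(S^3\setminus\{(0,1)\}\bigr)\times\C\times\R^{n-4}\cong\R^{n+1}
\]
of $U$. A large ball in $\R^{n+1}$ therefore gives an embedded $(n+1)$-disc $D$ with $T\subseteq D^\circ$ and $D\subseteq U$. It is not required to be invariant.

\begin{lemma}\label{L:MODEL}
Let $P\to B$ be a principal $S^1$-bundle with null-homotopic fiber over a closed, oriented $n$-manifold, and take $k=k(B)$. Then there is an equivariant open embedding $G\colon U\to P$. The sign of the tube $G\circ\tau$ can be prescribed.
\end{lemma}

\begin{proof}
Let $f$ be the embedding from Lemma~\ref{L:SPHERE} and let $\nu$ be its normal bundle. As $TS^2$ is stably trivial, $w_2(\nu)=f^*w_2(B)$, which takes the value $k$ on $[S^2]$. The rank of $\nu$ is $n-2\geq3$, so $\nu$ is isomorphic to $E$ by (F3). A tubular neighborhood of $f$ thus gives an open embedding $g\colon E\to B$ that extends $f$.

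The principal bundles $U$ and $g^*P$ over $E$ both have Euler number $1$ on the zero section, which is a deformation retract of $E$. By (F4) they are isomorphic, and we let $G$ be the composite $U\cong g^*P\to P$. To change the sign of $G\circ\tau$, precompose $G$ with a reflection of $\R^{n-4}$, which preserves $U$ and commutes with the action.
\end{proof}

\section{Twisted suspensions}\label{S:SUSP}

Let $W$ be a compact, orientable $(n+1)$-manifold with a diffeomorphism $\psi\colon S^{n-1}\times S^1\to\partial W$. For a smooth loop $\gamma\colon S^1\to\SO(n)$, set
\[
W(\gamma)=W\cup(S^{n-1}\times D^2),\quad\text{where }\psi(x,\lambda)\sim(\gamma_\lambda x,\lambda).
\]
An orientation of $W$ extends to $W(\gamma)$. Homotopic loops give isotopic gluing maps, so the oriented diffeomorphism type of $W(\gamma)$ depends only on $[\gamma]\in\Z/2$.

\begin{definition}[{\cite[Section 5]{GR25}}]\label{D:SUSP}
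Let $Q\to M$ be the principal $S^1$-bundle with Euler class $e$ over a closed, oriented $n$-manifold. Choose a positive tube $\varphi$ in $Q$ and use it to parametrize $\partial Q_\varphi$. The \emph{twisted suspensions} of $M$ are
\[
\Sigma_eM=Q_\varphi(\gamma)\ \text{ for }[\gamma]=0\qquad\text{and}\qquad\widetilde{\Sigma}_eM=Q_\varphi(\gamma)\ \text{ for }[\gamma]=1 .
\]
\end{definition}

By Section~\ref{SS:TUBES}, the choice of $\varphi$ does not matter. Both of our results are instances of the following splitting.

\begin{proposition}\label{P:SPLIT}
Let $P$, $k$ and $G$ be as in Lemma~\ref{L:MODEL}, and let $\varphi=G\circ\tau$. For $W$ and $\psi$ as above, let
\[
N=P_\varphi\cup W,\quad\text{where }\varphi(x,\lambda)\sim\psi(x,\lambda)\text{ for }(x,\lambda)\in S^{n-1}\times S^1 .
\]
Then $N\cong P\#W(\beta)$. Here $N$ is oriented to agree with $P$ on $P_\varphi$, and $W(\beta)$ to agree with $N$ on $W$.
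\end{proposition}

\begin{proof}
Use $G$ to regard $U$, and hence $T\subseteq D$, as a subset of both $P$ and $S^{n+1}$. Let
\[
Y=(D\setminus T^\circ)\cup W,\quad\text{where }\tau(x,\lambda)\sim\psi(x,\lambda).
\]
This manifold has boundary $\partial D$. By \eqref{EQ:GLUE}, the map $\sigma$ identifies $W(\beta)$ with $(S^{n+1}\setminus T^\circ)\cup W$, glued by the same rule. Cutting along $\partial D$, we obtain
\begin{equation}\label{EQ:CUT}
N=(P\setminus D^\circ)\cup_{\partial D}Y\qquad\text{and}\qquad W(\beta)=(S^{n+1}\setminus D^\circ)\cup_{\partial D}Y .
\end{equation}

Let $j\colon D^{n+1}\to D$ be a parametrization. By (F2), some diffeomorphism of $S^{n+1}$ carries $j$ to the standard parametrization of a hemisphere. The opposite hemisphere then gives a parametrization $j'\colon D^{n+1}\to S^{n+1}\setminus D^\circ$ with $j'=j$ on $S^n$. So \eqref{EQ:CUT} says that $N$ is obtained by removing the interiors of the discs $j(D^{n+1})\subseteq P$ and $j'(D^{n+1})\subseteq W(\beta)$ and identifying $j(p)$ with $j'(p)$ for $p\in S^n$. The orientations of both pieces agree with that of $N$, so this is the oriented connected sum $P\#W(\beta)$.
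\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
The two forms of the hypothesis are equivalent by Lemma~\ref{L:SPHERE}. Apply Lemma~\ref{L:MODEL} to $P_1$ with $k=k(B_1)$, choosing $G$ so that $\varphi_1=G\circ\tau$ is negative. Let $\varphi_2$ be a positive tube in $P_2$. By \eqref{EQ:SUM} and Proposition~\ref{P:SPLIT} with $W=(P_2)_{\varphi_2}$,
\[
P\cong P_1\#(P_2)_{\varphi_2}(\beta).
\]
If $\widetilde{B}_1$ is non-spin, then $k=1$, so $[\beta]=0$ by \eqref{EQ:CLASS} and the second summand is $\Sigma_{e_2}B_2$. If $\widetilde{B}_1$ is spin, then $k=0$, so $[\beta]=1$ and the second summand is $\widetilde{\Sigma}_{e_2}B_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:SUSP}]
Choose $G$ so that $\varphi=G\circ\tau$ is positive. Apply Proposition~\ref{P:SPLIT} to $W=S^{n-1}\times D^2$ with $\psi(x,\lambda)=(\gamma_\lambda x,\lambda)$. Then $N=P_\varphi(\gamma)$ is $\Sigma_eB$ for $[\gamma]=0$ and $\widetilde{\Sigma}_eB$ for $[\gamma]=1$. The summand $W(\beta)$ is the linear $S^{n-1}$-bundle over $S^2$ with clutching function $\lambda\mapsto\beta_\lambda\gamma_\lambda^{-1}$. By \eqref{EQ:CLASS}, the class of this loop is $1+k(B)+[\gamma]\in\Z/2$, which gives all four cases.
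\end{proof}

\end{document}
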